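# On trivial zeros of Perrin-Riou's $L$-functions: the degenerate case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benois computed the leading term of Perrin-Riou's Iwasawa $L$-function at a trivial zero for crystalline representations with semisimple Frobenius, trivial Selmer groups and non-zero $\mathcal L$-invariant. We determine the order of vanishing and the leading term without these assumptions. The $\mathcal L$-invariant is replaced by a sequence of higher $\mathcal L$-invariants. We then show that their ranks can be prescribed arbitrarily, for absolutely irreducible pure representations satisfying all of Benois's other hypotheses. In particular, a single vanishing Euler factor can produce a zero of any order.

**Contents.** Introduction. §1. Preliminaries. §2. The exponential map. §3. Higher $\mathcal L$-invariants. §4. Special values of $p$-adic $L$-functions. §5. Trivial zeros of arbitrary order.

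## Introduction

**0.1.** Let $p$ be an odd prime and $E/\mathbb Q_p$ a finite extension. Let $V$ be a pseudo-geometric $E$-representation of $G_{\mathbb Q}$, that is, unramified almost everywhere and de Rham at $p$. Put $t_V=\mathbf D_{\rm dR}(V)/\mathrm{Fil}^0$. The paper [B1] deals with crystalline $V$ subject to four conditions:

1) $H^0$ and $H^1_f$ vanish for $V$ and for $V^*(1)$;

2) $1-p^{-1}\varphi^{-1}$ is semisimple on $\mathbf D_{\rm cris}(V)$;

3) $\mathbf D_{\rm cris}(V)^{\varphi=1}=0$;

4) no crystalline subquotient of $\mathbf D^\dagger_{\rm rig}(V)$ is an extension of $\mathcal R$ by $\mathcal R(|x|x^k)$, $k\ge1$.

A $\varphi$-stable subspace $D$ is *admissible* if $D\to t_V$ is bijective. Let $\mathcal L(V,D)$ be the invariant of [B2], and suppose that $\mathcal L(V,D)\neq0$. Theorem 0.3 of [B1] says that Perrin-Riou's $L$-function then vanishes at $s=0$ to order $e=\dim D^{\varphi=1/p}$, and it gives the leading term up to a unit.

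The sequel [B3] treats non-critical values. It still assumes that $V$ is crystalline, that Frobenius is semisimple and that $\mathcal L(V,D)\ne0$. Perrin-Riou's earlier formula [PR2, Ch. III] assumes that $1-\varphi$ and $1-p^{-1}\varphi^{-1}$ are invertible.

**0.2.** Let now $V$ be any pseudo-geometric representation and $D\subset\mathbf D_{\rm st}(V)$ any subspace stable under $\varphi$ and $N$. Fix a stable lattice $T$, and $h\ge1$ with $\mathrm{Fil}^{-h}\mathbf D_{\rm dR}(V)=\mathbf D_{\rm dR}(V)$. Fix bases $\omega_D$ of $\det D$, $\omega_t$ of $\det t_V$ and $\omega_f$ of $\det^{-1}\mathbf R\Gamma_f(V)$.

Each generator $z$ of the Iwasawa-theoretic determinant of $T$ gives a meromorphic function $L(z,s)$, defined in 4.1. For crystalline $V$ it is the function $L_{{\rm Iw},h}$ of [B1]. The generator $z$ also gives a number $B(z)\in E^\times$, the algebraic side of the Bloch–Kato conjecture.

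The cohomology $H_1^\bullet=H^\bullet(V,D)$ of the Selmer complex of $(V,D)$ is the first page of a Bockstein spectral sequence $(H_r^\bullet,\beta_r)$. When this converges to zero it defines a regulator $\mathrm{Reg}(V,D)\in E^\times$, see 3.1. These objects do not involve $T$ or the large exponential map.

**Theorem 0.3.** *For arbitrary $(V,D)$, one has $L(z,s)\ne0$ if and only if $H_r^\bullet=0$ for $r\gg0$. In that case*
$$\operatorname{ord}_{s=0}L(z,s)=\sum_{r,i}(-1)^{i+1}\,r\operatorname{rank}\big(\beta_r:H_r^i\to H_r^{i+1}\big),$$
*and the leading coefficient is*
$$L^*(z,0)=\pm\,\Gamma(h)^{\dim D}\,\mathrm{Reg}(V,D)\,B(z).$$

In the situations of [B1] and [B3] this becomes explicit. Put $E_p(V)=\det(1-\varphi\mid\mathbf D_{\rm cris}(V))$, and assume:

a) $H^0(V^*(1))=H^1_f(V^*(1))=0$;

b) $\mathbf D_{\rm st}(V)^{\varphi=1}=0$;

c) the map $r_{V,D}:H^1_f(V)\oplus D\to t_V$, given by the Bloch–Kato logarithm and the projection, is bijective.

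In 3.2 we define linear maps
$$\mathcal L_0=1-p^{-1}\varphi^{-1}:D\to D,\qquad \mathcal L_r:\ker\mathcal L_{r-1}\to\operatorname{coker}\mathcal L_{r-1}\quad(r\ge1).$$
If some $\mathcal L_r$ is injective, they induce an isomorphism between two graded spaces whose determinants are both $\det D$. Its determinant is denoted by $\det\mathcal L_\bullet$.

**Theorem 0.4.** *Assume a)–c). Then $L(z,s)\neq0$ if and only if some $\mathcal L_r$ is injective. In that case*
$$\operatorname{ord}_{s=0}L(z,s)=\sum_{r\ge0}\dim\ker\mathcal L_r,$$
$$L^*(z,0)=\pm\,\Gamma(h)^{\dim D}\,\frac{E_p(V)}{\det(1-\varphi\mid D)}\,\det r_{V,D}\,\det\mathcal L_\bullet\;B(z).$$
*If $V$ is crystalline and satisfies 1)–4), and $D$ is admissible, then $\det\mathcal L_1=\pm\mathcal L(V,D)$.*

Thus the order is always at least $e$, with equality exactly when $\mathcal L_1$ is bijective. The last sentence of the theorem recovers [B1, Theorem 0.3].

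One might hope that 1)–4) force $\mathcal L_1$ to be bijective, or at least bound the order in terms of $e$. They impose no restriction on the ranks of the $\mathcal L_r$.

**Theorem 0.5.** *i) Let $p\equiv3\pmod4$ be sufficiently large. For any integers $k_1,\dots,k_e\geq1$ there is an absolutely irreducible crystalline $V$ satisfying 1)–4), pure of weight $-2$ and induced from an algebraic Hecke character, with an admissible $D$ such that*
$$\dim D^{\varphi=1/p}=e,\qquad \operatorname{rank}\mathcal L_r=\#\{i:k_i=r\}\quad(r\ge1).$$
*In particular $\operatorname{ord}_{s=0}L(z,s)=k_1+\dots+k_e$.*

*ii) For every odd $p$ there is a mixed crystalline $V$ of dimension $2$ satisfying 1)–4), with an admissible $D$ such that $e=1$ and $L(z,s)\equiv0$.*

**Remarks 0.6.** 1) Several ingredients come from earlier work.

- Descent through higher Bockstein maps is due to Nekovář [Ne, §11.6] and Sano [Sa], following the derived heights of Bertolini and Darmon [BD].
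- Local conditions given by $(\varphi,\Gamma)$-modules are due to Pottharst [Po].
- Proposition 2.2.4 is a form of the specialization property of local $\varepsilon$-isomorphisms [BB], [LVZ], [Na]. We prove it directly in the normalization we need.
- Silent primes come from Mazur and Rubin [MR]. The reciprocity argument in 5.2 is of Rédei type; compare [Sm].
- The example in 5.4 uses Scholl's idea [Sc] of making a motive critical by passing to an extension.

For Artin motives, the dependence of $\mathcal L(V,D)$ on $D$ is studied in [DM].

2) All the $L$-functions here are algebraic. We do not prove that $L(z,s)\neq0$ for every *pure* $V$ satisfying 1)–4). This is part of the expected torsionness of cyclotomic Selmer groups.

**0.7.** In §1 we fix notation and recall descent. In §2 we compute the determinant of the large exponential map at $s=0$. The regulator and the maps $\mathcal L_r$ are defined in §3. Theorems 0.3 and 0.4 are proved in §4, and Theorem 0.5 in §5.

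## §1. Preliminaries

### 1.1. $(\varphi,\Gamma)$-modules

**1.1.1.** Let $\mathcal R\supset\mathcal R^+$ be the Robba ring over $E$ in the variable $\pi$ and its subring of power series. Put $t=\log(1+\pi)$ and $\partial=(1+\pi)\,d/d\pi$. Let $\chi:\Gamma\simeq\mathbb Z_p^\times$ be the cyclotomic character and $\gamma$ a generator of $\Gamma$.

Let $\Lambda$ be the Iwasawa algebra of the cyclotomic $\mathbb Z_p$-extension and $\mathcal H(\Gamma)$ the distribution algebra of $\Gamma$. Both map to $A=E[[s]]$ by $g\mapsto\exp(s\log\chi(g))$. Put $K=E((s))$. A subscript $0$ on a class or a basis denotes its specialization at $s=0$.

**1.1.2.** The cohomology $\mathbf R\Gamma(\mathbf D)$ of a $(\varphi,\Gamma)$-module is that of the Herr complex. Its $1$-cocycles are the pairs $(b,y)$ with $(\gamma-1)b=(\varphi-1)y$, and $H^1$ classifies extensions of $\mathcal R$ by $\mathbf D$. By [Li], the Euler characteristic is $-\operatorname{rank}\mathbf D$, Tate duality holds, and $\mathbf D^\dagger_{\rm rig}(V)$ gives $\mathbf R\Gamma(\mathbb Q_p,V)$.

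The complex $[\mathbf D\xrightarrow{\psi-1}\mathbf D]$ in degrees $1,2$ is perfect over $\mathcal H(\Gamma)$. We write $\mathbf R\Gamma_{\rm Iw}(\mathbf D)$ for its base change to $A$. It specializes to $\mathbf R\Gamma(\mathbf D)$, and for $\mathbf D^\dagger_{\rm rig}(V)$ it is $\mathbf R\Gamma_{\rm Iw}(\mathbb Q_p,T)\otimes_\Lambda A$ (see [KPX, §4.4], [Po]). An element $y\in\mathbf D^{\psi=1}$ specializes to $\mathrm{cl}(b,y)$, where $b\in\mathbf D^{\psi=0}$ solves $(\gamma-1)b=(\varphi-1)y$.

**1.1.3.** Berger [Be2] gives an exact equivalence between filtered $(\varphi,N,G_{\mathbb Q_p})$-modules and potentially semistable $(\varphi,\Gamma)$-modules. For a $(\varphi,N)$-module $D$ and $h\geq1$, let $\mathbf D_h(D)$ correspond to $D$ with a single filtration jump at $-h$.

This functor is exact in $D$. If $N=0$, then $\mathbf D_h(D)=t^h\mathcal R\otimes D$. In the situation of 0.2 we have $\mathbf D_h(D)\subset\mathbf D^\dagger_{\rm rig}(V)$. This submodule need not be saturated.

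### 1.2. Descent

**1.2.1.** We ignore signs in determinant isomorphisms. For an isomorphism $f:M^1\to M^2$, viewed as a complex in degrees $1,2$, the trivialization of $\det^{-1}$ sends $m_1\otimes m_2^{-1}$ to $\det f$.

Let $C$ be a perfect complex over $A$. Its $s$-adic filtration gives a spectral sequence with
$$H_1^i=H^i(C\otimes^{\mathbf L}E),\qquad \beta_r:H_r^i\to H_r^{i+1},\qquad \beta_r(x)=s^{-r}d\tilde x \bmod s,$$
where $\tilde x$ is a lift with $d\tilde x\in s^rC$. If $H_r^\bullet=0$ for $r\gg0$, passing from each page to the next gives an isomorphism $\vartheta:\det^{-1}(C\otimes^{\mathbf L}E)\simeq E$.

**Lemma 1.2.2** (cf. [Ne, §11.6], [Sa, §2]). *The complex $C\otimes K$ is acyclic if and only if $H_r^\bullet=0$ for $r\gg0$. In that case a basis $z$ of $\det^{-1}C$ has image $\pm\vartheta(z_0)s^n(1+O(s))$ in $K$, where $n=\sum_{r,i}(-1)^{i+1}r\operatorname{rank}(\beta_r\mid H_r^i)$.*

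*Proof.* As $A$ is a discrete valuation ring, $C$ is quasi-isomorphic to a direct sum of shifts of $A$ and of $[A\xrightarrow{s^r}A]$, $r\ge1$. The statement is immediate for each summand. ∎

For $C=\mathbf R\Gamma_{\rm Iw}(\mathbf D)$, the map $\beta_1$ is, up to sign, the cup product with $\log\chi$. It sends $\mathrm{cl}(b,y)$ to $\pm\log\chi(\gamma)\,\mathrm{cl}(b)$.

## §2. The exponential map

In this section $D$ is any $(\varphi,N)$-module and $\mathbf D=\mathbf D_h(D)$.

### 2.1. The Bloch–Kato exponential map

Consider the complex, in degrees $1$ and $2$,
$$C(D)=[D\oplus D\to D],\qquad(x,y)\mapsto Nx+(1-p^{-1}\varphi^{-1})y.$$

**Proposition 2.1.1.** *There are isomorphisms $H^i(C(D))\simeq H^i(\mathbf D)$, functorial in $D$ and compatible with connecting maps.*

*Proof.* Since $\mathrm{Fil}^0D=0$, we have $H^0(\mathbf D)=0$. For the same reason, an extension of the unit object by the filtered module $D$ contains a unique lift $v\in\mathrm{Fil}^0$ of $1$. The extension is determined by
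$$x=(1-\varphi)v,\qquad y=N\varphi v.$$
The relation $N\varphi=p\varphi N$ says exactly that $(x,y)$ is a cocycle. So Berger's equivalence gives an injection $H^1(C(D))\to H^1(\mathbf D)$.

The filtered module $D^*(1)$ equals its $\mathrm{Fil}^0$. Hence $H^2(\mathbf D)$ is dual to $D^*(1)^{\varphi=1,N=0}$, and is therefore naturally isomorphic to $H^2(C(D))$. Comparing Euler characteristics shows that the injection is bijective.

Give $D_n=D\otimes E[u]/u^n$ the Frobenius $(1+u)\varphi$, and embed $D$ as $u^{n-1}D$. The operator $1-p^{-1}(1+u)^{-1}\varphi^{-1}$ on $D[[u]]$ has non-zero determinant. So for large $n$ the embedding induces zero on $H^2$, for both functors. Thus both $\delta$-functors $(H^1,H^2)$ are universal, and the isomorphism in degree $1$ extends uniquely to an isomorphism between them. ∎

**2.1.2.** We write elements of $H^1(\mathbf D)$ as pairs $(x,y)$. Cancelling the second copy of $D$ in degree $1$ against the copy in degree $2$, by the identity map, gives
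$$\theta_D:\det D\simeq{\det}^{-1}\mathbf R\Gamma(\mathbf D).$$
By Proposition 2.1.1, $\theta_D$ is multiplicative in short exact sequences.

Put $\exp(d)=((1-\varphi)d,N\varphi d)$. The corresponding extension splits as a $(\varphi,N)$-module, and $v$ differs from the splitting by $d$. So for $D\subset\mathbf D_{\rm st}(V)$, the image of $\exp(d)$ in $H^1(\mathbb Q_p,V)$ is, up to sign, the Bloch–Kato exponential of $d\bmod\mathrm{Fil}^0$.

The same description of $H^1$ and $H^2$ shows that $\mathbf D_{h+1}(D)\subset\mathbf D_h(D)$ induces an isomorphism on cohomology. So does the inclusion of $\mathbf D_h(D)$ in its saturation in $\mathbf D_{\rm rig}^\dagger(V)$, if $D\cap\mathrm{Fil}^0=0$. By Nakayama's lemma the same holds for $\mathbf R\Gamma_{\rm Iw}$.

**2.1.3.** Suppose that $N=0$ and $\varphi=1/p$ on $D$. The residue map
$$\rho:\mathbf D\to D,\qquad\rho(x)=\operatorname{res}(t^{-1}x\,dt),$$
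is invariant under $\varphi$ and $\gamma$. It induces a surjection $H^2(\mathbf D)\to D$, which is bijective for dimension reasons. It also induces two maps $\rho_1,\rho_2:H^1(\mathbf D)\to D$, sending $\mathrm{cl}(b,y)$ to $\rho(b)$ and to $\rho(y)$.

Let $\nu:H^1(\mathbf D)\to H^2(\mathbf D)$ be the connecting map of $0\to D\to D_2\to D\to0$. On $C(D)$ it is $(x,y)\mapsto y$. On Herr cocycles it is $(b,y)\mapsto\pm\varphi(y)$. We have
$$\rho\nu=\pm\rho_2,\qquad\rho\beta_1=\pm\log\chi(\gamma)\,\rho_1,\qquad\rho_1(d,0)=\pm d.\tag{2.1}$$
The last formula restates [B1, Propositions 1.1.9 and 2.1.6] (see also [B2, §1.5]), which give $\rho_1(\exp d)=\pm(1-1/p)d$.

### 2.2. The large exponential map

**2.2.1.** Assume that $N=0$. The module $(\mathcal R^+)^{\psi=0}$ is free over $\mathcal H(\Gamma)$ with basis $1+\pi$. For $\alpha\in(\mathcal R^+)^{\psi=0}\otimes D$, consider the equation
$$(1-\varphi)y=t^h\partial^h\alpha,\qquad y\in t^h\mathcal R^+\otimes D.$$
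Any solution satisfies $\psi y=y$. The obstructions to existence and to uniqueness lie in finite-dimensional spaces on which $\Gamma$ acts through characters $\chi^j$, $j\ge h$ [PR1, §2.2]. These vanish after localization at $s=0$.

Put $c_\gamma=(1-1/p)\log\chi(\gamma)$. Then $\alpha\mapsto(-1)^{h-1}c_\gamma\,y$ defines a map
$$\mathrm{Exp}_h:A\otimes D\to H^1_{\rm Iw}(\mathbf D),$$
functorial in $D$, where $d$ stands for $(1+\pi)\otimes d$. For $D\subset\mathbf D_{\rm cris}(V)$ this is Berger's formula [Be1] for Perrin-Riou's map, normalized as in [B1, 2.2.3].

**Lemma 2.2.2.** *For every $\varphi$-module $D$ and every $d\in D$,*
$$\mathrm{Exp}_h(d)_0=\pm\Gamma(h)\,\big((1-p^{-1}\varphi^{-1})d,\,0\big).$$

*Proof.* We follow the method of [Be1]. Choose $\alpha$ with $\alpha(0)=d$ for which a solution $y$ exists. Write $y=t^h\partial^hf$ with $f\in\mathcal R^+\otimes D$ and $f(0)=0$. Then
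$$(1-\varphi)f=\alpha-q(t),$$
where $q$ is a polynomial of degree $<h$ with $q(0)=d$.

With $\nabla=t\partial$, put
$$P=\frac{\nabla(\nabla-1)\cdots(\nabla-h+1)}{\gamma-1}\in\mathcal H(\Gamma).$$
Its value at the trivial character is $P_0=(-1)^{h-1}\Gamma(h)/\log\chi(\gamma)$. It vanishes at every other product of a $\chi^j$, $0\le j<h$, with a character of finite order.

The element $y$ specializes to $\mathrm{cl}(-P\alpha,y)$. The associated extension has a generator $v_0$ with $(\varphi-1)v_0=-P\alpha$ and $(\gamma-1)v_0=y$. The element $v'=v_0-Pf$ is $\Gamma$-invariant, and
$$(1-\varphi)v'=Pq=P_0d.$$
So the extension is crystalline.

It remains to find its $\mathrm{Fil}^0$. Let $f_n$ be the average of $f(\zeta-1)$ over the primitive $p^n$-th roots of unity. Under Berger's localization map at $\zeta_{p^n}-1$, the image of $v_0=v'+Pf$ is congruent to $\varphi^{-n}(v'+P_0f_n)$ modulo $t^h$. Hence
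$$v=\varphi^{-n}(v'+P_0f_n)\in\mathrm{Fil}^0\qquad(n\gg0).$$
Since $\psi\alpha=0$, averaging the equation for $f$ gives
$$f_1=-(1-1/p)^{-1}d,\qquad f_n=\varphi f_{n-1}-d\quad(n\ge2).$$
Therefore $v=\varphi^{-1}(v'+P_0f_1)$, and
$$(1-\varphi)v=P_0(1-1/p)^{-1}(1-p^{-1}\varphi^{-1})d.$$
Multiplying by $(-1)^{h-1}c_\gamma$ gives the result. ∎

**2.2.3.** For general $D$, the graded pieces of the filtration $(\ker N^i)$ have $N=0$. The next proof shows that for each of them $H^2_{\rm Iw}$ is torsion and $\mathrm{Exp}_h\otimes K$ is bijective. The tensor product of the determinants of these maps defines
$$\mathrm{Exp}_h(\omega_D)\in{\det}^{-1}_K\big(\mathbf R\Gamma_{\rm Iw}(\mathbf D)\otimes K\big).$$

**Proposition 2.2.4.** *The element $\mathrm{Exp}_h(\omega_D)$ is a basis of $\det_A^{-1}\mathbf R\Gamma_{\rm Iw}(\mathbf D)$. It specializes to $\pm\Gamma(h)^{\dim D}\theta_D(\omega_D)$.*

*Proof.* After enlarging $E$, refine $(\ker N^i)$ to a full $\varphi$-stable flag. Both $\mathrm{Exp}_h$ and $\theta_D$ are multiplicative, so we may assume $D=Ed$ with $\varphi d=ad$.

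Suppose $a\ne1/p$. Then $\mathbf R\Gamma_{\rm Iw}(\mathbf D)\simeq A[-1]$ and $\theta_D(d)=\pm((1-p^{-1}a^{-1})d,0)$. Lemma 2.2.2 concludes.

Suppose $a=1/p$. As in [B1, Proposition 3.2.2], take
$$\alpha=(1-\varphi)\big(\log(\gamma(\pi)/\pi)\otimes d\big).$$
Then $\psi\alpha=0$ and $\alpha(0)=c_\gamma d$. Moreover $\mathrm{Exp}_h(\alpha)=c_\gamma(\gamma-1)g$, where
$$g=(-1)^{h-1}t^h\partial^h(\log\pi)\otimes d\in\mathbf D^{\psi=1}.$$
Integration by parts gives $\rho(g)=\Gamma(h)d$. Thus
$$\mathrm{Exp}_h(d)=s\kappa,\qquad\kappa=(\log\chi(\gamma)+O(s))\,g.$$

Put $v_1=(d,0)$. By (2.1),
$$\nu(v_1)=0,\qquad\nu(\kappa_0)=\pm\Gamma(h)\,\beta_1(v_1)\ne0.\tag{2.2}$$
So $\kappa_0,v_1$ is a basis of $H^1(\mathbf D)$, and
$$\mathbf R\Gamma_{\rm Iw}(\mathbf D)\simeq A\kappa[-1]\oplus[A\tilde v_1\to Aw],\qquad\tilde v_1\mapsto sw,\quad w_0=\beta_1(v_1).$$
The basis $\kappa\wedge\tilde v_1\otimes w^{-1}$ of $\det^{-1}$ corresponds over $K$ to $s\kappa=\mathrm{Exp}_h(d)$. By (2.2) it specializes to
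$$\pm\Gamma(h)\,v_1\wedge\kappa_0\otimes\nu(\kappa_0)^{-1}=\pm\Gamma(h)\,\theta_D(d).\qquad∎$$

## §3. Higher $\mathcal L$-invariants

### 3.1. The regulator

Let $S$ be a finite set of primes containing $p$ and the primes where $V$ ramifies. Let $\mathbf R\Gamma_{{\rm Iw},0}(T)$ be the Selmer complex of $T\otimes\Lambda^\iota$ with the unramified conditions away from $p$ and the zero condition at $p$. It is perfect over $\Lambda$. Write $\mathbf R\Gamma_0(V)$ for its specialization to $E$.

Replacing the zero condition by $\mathbf R\Gamma_{\rm Iw}(\mathbf D)$, with $\mathbf D=\mathbf D_h(D)$, gives a perfect complex over $A$ and a triangle
$$\mathbf R\Gamma_{{\rm Iw},0}(T)\otimes_\Lambda A\to\mathbf R\Gamma_{\rm Iw}(V,D)\to\mathbf R\Gamma_{\rm Iw}(\mathbf D).\tag{3.1}$$
By 2.1.2 this does not depend on $h$. Its specialization is denoted $\mathbf R\Gamma(V,D)$, and $(H_r^\bullet,\beta_r)$ is its spectral sequence.

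The Bloch–Kato complex sits in a triangle
$$\mathbf R\Gamma_0(V)\to\mathbf R\Gamma_f(V)\to\mathbf R\Gamma_f(\mathbb Q_p,V)=[\mathbf D_{\rm cris}(V)\to\mathbf D_{\rm cris}(V)\oplus t_V].$$
Its cohomology groups are $H^0(V)$, $H^1_f(V)$, $H^1_f(V^*(1))^*$ and $H^0(V^*(1))^*$. Cancelling the two copies of $\mathbf D_{\rm cris}(V)$ makes $\omega_f\otimes\omega_t^{-1}$ a basis of $\det^{-1}\mathbf R\Gamma_0(V)$. By (3.1),
$$\omega=\omega_f\otimes\omega_t^{-1}\otimes\theta_D(\omega_D)$$
is then a basis of $\det^{-1}\mathbf R\Gamma(V,D)$.

**Definition 3.1.1.** If $H_r^\bullet=0$ for $r\gg0$, put $\mathrm{Reg}(V,D)=\vartheta(\omega)$.

### 3.2. The maps $\mathcal L_r$

**3.2.1.** Assume first only that $\mathbf D_{\rm cris}(V)^{\varphi=1}=0$. Let $\mathbf R\Gamma_e(V,D)$ be the Selmer complex with local condition $\exp:D[-1]\to\mathbf R\Gamma(\mathbb Q_p,V)$. Let
$$Q(D)=[D\xrightarrow{\exp}D\oplus D\to D]$$
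be the cone of $D[-1]\to C(D)$; it lies in degrees $0,1,2$. The exponential identifies $t_V[-1]$ with $\mathbf R\Gamma_f(\mathbb Q_p,V)$. So there are triangles
$$\mathbf R\Gamma_e(V,D)\to\mathbf R\Gamma(V,D)\to Q(D),\qquad \mathbf R\Gamma_e(V,D)\to\mathbf R\Gamma_f(V)\to[D\to t_V],\tag{3.2}$$
where the last complex is in degrees $0,1$.

The second triangle makes $\omega_e=\omega_f\otimes\omega_D\otimes\omega_t^{-1}$ a basis of $\det^{-1}\mathbf R\Gamma_e(V,D)$. Let $\omega_Q$ be the basis of $\det^{-1}Q(D)$ obtained by cancelling the four copies of $D$. Then $\theta_D(\omega_D)=\pm\omega_D\otimes\omega_Q$.

The basis of $\det^{-1}\mathbf R\Gamma_f(\mathbb Q_p,V)$ attached to $\omega_t$ in 3.1 is $E_p(V)^{-1}$ times the one given by the exponential. Hence
$$\omega=\pm E_p(V)\,\omega_e\otimes\omega_Q.\tag{3.3}$$

If $D$ is admissible, then $\mathbf R\Gamma_e(V,D)=\mathbf R\Gamma_f(V)$. In this case (3.2) and (3.3) describe $\mathrm{Reg}(V,D)$ for Selmer groups of any rank. Under global duality, $\beta_1$ is then the $p$-adic height on the extended Selmer group $H^1(V,D)$, in the sense of [Ne] and [B4].

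**3.2.2.** Now assume a)–c). By b), $H^0(V)=0$. So $\mathbf R\Gamma_e(V,D)$ is represented by $r_{V,D}$ in degrees $1,2$. It is acyclic, and its trivialization sends $\omega_e$ to $\pm\det r_{V,D}$.

The coordinate $y$ defines a subcomplex $[D\xrightarrow{\mathcal L_0}D]$ of $Q(D)$ in degrees $1,2$. The quotient is $[D\xrightarrow{1-\varphi}D]$ in degrees $0,1$. It is acyclic and contributes $\det(1-\varphi\mid D)^{-1}$ to $\omega_Q$. Consequently
$$H^1(V,D)\simeq\ker\mathcal L_0,\qquad H^2(V,D)\simeq\operatorname{coker}\mathcal L_0,$$
and the other groups vanish.

**Definition 3.2.3.** For $r\ge1$, the $r$-th $\mathcal L$-invariant $\mathcal L_r:\ker\mathcal L_{r-1}\to\operatorname{coker}\mathcal L_{r-1}$ is the map $\beta_r$, transported by these isomorphisms.

Put $\ker\mathcal L_{-1}=D$. If some $\mathcal L_r$ is injective, then $\det\mathcal L_\bullet$ is the determinant of
$$\bigoplus_{r\ge0}\ker\mathcal L_{r-1}/\ker\mathcal L_r\ \xrightarrow{\ \sim\ }\ \bigoplus_{r\ge0}\operatorname{im}\mathcal L_r.$$
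Both sides are the graded spaces of filtrations on $D$. By 3.2.2 and (3.3),
$$\mathrm{Reg}(V,D)=\pm\frac{E_p(V)}{\det(1-\varphi\mid D)}\,\det r_{V,D}\,\det\mathcal L_\bullet.\tag{3.4}$$

**Proposition 3.2.4.** *Let $V$ be crystalline satisfying 1)–4), and let $D$ be admissible. Then $\det\mathcal L_1=\pm\mathcal L(V,D)$.*

*Proof.* By semisimplicity $D=D_{-1}\oplus D'$, where $D'=D^{\varphi=1/p}=\ker\mathcal L_0\simeq\operatorname{coker}\mathcal L_0$. The group $H^1(V,D)$ is the group $H^1_S(D,V)$ of [B1, 3.1.3]. Localize its classes at $p$ and project them to $H^1(\mathbf D_h(D'))$.

The isomorphism $H^1(V,D)\simeq D'$ is then $\nu$. The Bockstein map commutes with localization, and $H^2(V,D)\simeq H^2(\mathbf D_h(D'))$. So $\mathcal L_1=\beta_1\nu^{-1}$. By (2.1), this has the same determinant, up to sign, as $\log\chi(\gamma)\,\rho_1\rho_2^{-1}$.

The basis classes $\alpha^*_m,\beta^*_m$ of [B1, 2.1.5] have residues $(\rho_1,\rho_2)=(1-1/p)(1,0)$ and $(1-1/p)(0,\log\chi(\gamma))$. Hence $\log\chi(\gamma)\,\rho_1\rho_2^{-1}$ is the map $\rho_{D,f}\rho_{D,c}^{-1}$, whose determinant defines $\mathcal L(V,D)$. ∎

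## §4. Special values of $p$-adic $L$-functions

**4.1. The $L$-function.** Let $z$ be a basis of $\det_\Lambda^{-1}\mathbf R\Gamma_{{\rm Iw},0}(T)$. By (3.1), $z\otimes\mathrm{Exp}_h(\omega_D)$ lies in $\det^{-1}_K(\mathbf R\Gamma_{\rm Iw}(V,D)\otimes K)$. If this complex is acyclic, let $L(z,s)\in K$ be the image of that element. Otherwise put $L(z,s)=0$.

The construction makes sense over the field of meromorphic functions on the open disc of characters, and $L(z,s)$ is the Laurent expansion of the resulting function.

For crystalline $V$, the map $\mathrm{Exp}_h$ identifies $(K\otimes D)[-1]$ with $\mathbf R\Gamma_{\rm Iw}(\mathbf D)\otimes K$. So this is the definition of [B1, 4.3.1], for the lattice of $D$ with determinant generated by $\omega_D$. For $N\ne0$ it extends that definition by dévissage, as in [Na].

Define $B(z)$ by
$$z_0=B(z)\,\omega_f\otimes\omega_t^{-1}.$$
If $\omega_T$ is a basis of $\det T^+$, then $z_0\otimes\omega_T$ generates the Euler–Poincaré lattice $\Delta_{\rm EP}(T)$. In the setting of [B1], take $\omega_f=1$ and $\omega_t=\omega_D$. Then $B(z)$ generates $\Omega_p(\omega_T,\omega_B)\,i_{\omega_D,\omega_B,p}(\Delta_{\rm EP}(T))$.

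**4.2. Proof of Theorem 0.3.** By Proposition 2.2.4, $z\otimes\mathrm{Exp}_h(\omega_D)$ is a basis of $\det_A^{-1}\mathbf R\Gamma_{\rm Iw}(V,D)$. Its specialization is $\pm\Gamma(h)^{\dim D}B(z)\,\omega$. Apply Lemma 1.2.2. ∎

**4.3. Proof of Theorem 0.4.** By 3.2.2, the only non-zero terms of $H_r^\bullet$ are $\ker\mathcal L_{r-1}$ and $\operatorname{coker}\mathcal L_{r-1}$, and they have the same dimension. When they eventually vanish,
$$\sum_{r\geq1}r\operatorname{rank}\mathcal L_r=\sum_{r\ge0}\dim\ker\mathcal L_r.$$
Now use Theorem 0.3, formula (3.4) and Proposition 3.2.4. ∎

## §5. Trivial zeros of arbitrary order

We twist a fixed CM representation by characters $\eta$ of $p$-power order. The global Iwasawa cohomology of each twist is the graph of a matrix $\Phi_\eta$. We show that the jets of these matrices are Zariski dense up to conjugation. A suitable choice of $D$ then produces the prescribed ranks.

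### 5.1. A family of twists

**5.1.1.** Let $\mathcal E$ be the curve $y^2=x^3-x$, and let $p\equiv3\pmod4$, $p\geq 7$. The group $G_{\mathbb Q(i)}$ acts on $T_p\mathcal E$ through a character $\xi$ with values in $\mathbb Z_p[i]^\times$. Let $T_0$ be the rank two summand of $\mathrm{Sym}^2T_p\mathcal E$ on which it acts through $\xi^2$. Put $V_0=T_0[1/p]$ and $\bar T=T_0/p$.

Call a place $v\nmid p$ of a number field *silent* if $\bar T$ and $\bar T^*(1)$ have no invariants under the decomposition group at $v$. At such a place, the local cohomology of any successive extension of copies of $\bar T$ or $\bar T^*(1)$ vanishes in all degrees. Silence is preserved in Galois $p$-extensions. We need five facts.

(F1) Since $a_p(\mathcal E)=0$, the space $\mathbf D_{\rm cris}(V_0)$ is a sum of eigenlines $D_\pm$ with $\varphi=\pm1/p$. Its filtration jumps at $-2$ and $0$. By weak admissibility both lines map isomorphically to $t_{V_0}$.

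(F2) The image of $G_{\mathbb Q}$ in $\mathrm{Aut}(\bar T)$ has order prime to $p$. Let $\omega_2$ be a fundamental character of level two. Inertia at $p$ acts on $\bar T$ by $\omega_2^2,\omega_2^{2p}$, and on $\bar T^*(1)\simeq\bar T(-1)$ by $\omega_2^{\pm(p-1)}$. So these are absolutely irreducible, non-isomorphic $G_{\mathbb Q_p}$-modules.

It follows that $H^2_{\rm Iw}(\mathbb Q_p,T_0)=0$ and that $H^1_{\rm Iw}(\mathbb Q_p,T_0)$ is free of rank $2$ over $\Lambda=\mathbb Z_p[[X]]$. Choose a basis $u_1,u_2$ such that $u_1$ specializes to a generator of $H^1_f(\mathbb Q_p,T_0)$.

(F3) Fix an inertia element $\sigma$ at $p$, generating a profinite group of order prime to $p$, with $\omega_2(\sigma)$ of order $p+1$. It acts trivially on $\mu_p$, and $\sigma-1$ is invertible on $\bar T$. So a prime whose Frobenius acts on $\bar T$ and $\mu_p$ as $\sigma$ does is silent.

(F4) The prime $2$ is silent. Indeed, $\xi^2$ must ramify at $1+i$, because $\mathbb Q(i)$ has no everywhere unramified Hecke character of infinity type $(2,0)$. On inertia $\xi^2$ takes values in $\{\pm1\}$, so some inertia element acts as $-1$.

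(F5) For large $p$, the group $H^2(G_{\mathbb Q,\{2,p\}},\bar T)$ vanishes, and
$$H^1(G_{\mathbb Q,\{2,p\}},\bar T)\to H^1(\mathbb Q_p,\bar T)/\langle u_1\rangle$$
is bijective.

To see this we use [DFG, Theorem 0.2]. It concerns the Selmer group of $\mathrm{ad}^0T_p\mathcal E\otimes\mathbb Q_p/\mathbb Z_p$ with no condition at $2$ and the Bloch–Kato conditions elsewhere. Its length is the $p$-adic valuation of a fixed non-zero ideal, provided $p$ is odd and $\mathcal E[p]$ is absolutely irreducible over $\mathbb Q(\sqrt{-p})$. The proviso holds here, as one sees on inertia at $p$. So this group vanishes for large $p$.

Now $T_0^*(1)$ is a direct summand of $\mathrm{ad}^0T_p\mathcal E$. Hence the Selmer group of $\bar T^*(1)$ with condition $\langle u_1\rangle^\perp$ at $p$ is zero. Poitou–Tate duality gives the vanishing of $H^2$ and the surjectivity. The Euler characteristic formula gives $\dim H^1=1$.

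We fix such a prime $p$.

**Lemma 5.1.2.** *Let $F$ be a number field, $S$ a finite set of places containing those above $2p$, and $m\ge1$. Let $F_{S,m}$ be generated over $F(\mu_{p^m})$ by the $p^m$-th roots of the elements of the finite group $H^1(G_{F,S},\mu_{p^m})$. Suppose that $\mathfrak l\notin S$ splits completely in $F_{S,m}$. Then there is a character $\lambda:G_F\to\mathbb Z/p^m$ which is locally trivial at $S$, unramified outside $\mathfrak l$, and surjective on inertia at $\mathfrak l$.*

*Proof.* The group $H^1(F_{\mathfrak l},\mathbb Z/p^m)/H^1_{\rm ur}$ is cyclic of order $p^m$. By Poitou–Tate duality, the obstruction to lifting a generator to such a $\lambda$ is its pairing with the localization of $H^1(G_{F,S},\mu_{p^m})$ at $\mathfrak l$. That localization is zero. ∎

If $F/\mathbb Q$ is Galois and $p$ splits in $F$, then $\sigma\in G_F$. It acts trivially on $F_{S,m}$, which is a $p$-extension of $F(\mu_p)$.

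**5.1.3.** Let $k=\max(2,k_1,\dots,k_e)$ and choose a power $n$ of $p$ with $n\geq e(k+1)$. Apply Lemma 5.1.2 over $\mathbb Q$ to a prime with Frobenius $\sigma$. This gives a cyclic field $F$ of degree $n$, ramified only at one silent prime, in which $p$ splits completely.

Let $\mathcal X$ be the group of characters $\eta$ of $G_F$ of $p$-power order which are locally trivial above $p$ and ramified only at silent primes. For $\eta\in\mathcal X$, let $O$ be the ring of integers of a finite extension of $\mathbb Q_p$ containing its values. Put $\Lambda_O=\Lambda\otimes O$ and $W_\eta=T_0\otimes\Lambda^\iota\otimes\eta$.

Fix decomposition groups at the $n$ places above $p$, and identify them with $G_{\mathbb Q_p}$ by conjugation. Then
$$\bigoplus_{v\mid p}H^1(F_v,W_\eta)=u_1\Lambda_O^n\oplus u_2\Lambda_O^n.$$
Let $S$ consist of the places above $p$ and finitely many silent places, including all those where $W_\eta$ ramifies. Enlarging $S$ by silent places does not change the cohomology.

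**Lemma 5.1.4.** *The cohomology of $G_{F,S}$ with values in $W_\eta$ is concentrated in degree $1$. Localization identifies it with*
$$\{u_1\Phi_\eta x+u_2x:x\in\Lambda_O^n\}$$
*for a matrix $\Phi_\eta\in M_n(\Lambda_O)$. The same holds over every quotient of $\Lambda_O$.*

*Proof.* We must show that $\mathbf R\Gamma(G_{F,S},W_\eta)\to u_2\Lambda_O^n[-1]$ is a quasi-isomorphism. This can be checked modulo the maximal ideal, where $W_\eta$ becomes a sum of copies of $\bar T$.

By Shapiro's lemma we are reduced to $\bar T\otimes\mathbb F_p[\mathrm{Gal}(F/\mathbb Q)]$ over $\mathbb Q$. The second factor is a successive extension of trivial modules, and $G_{\mathbb Q_p}$ acts trivially on it. So the claim follows from (F5). ∎

### 5.2. Variation of $\Phi_\eta$

From now on we reduce $\Phi_\eta$ modulo $X^k$. Let $\mathfrak m$ be the maximal ideal of $\mathbb Z_p[\mu_{p^\infty}]$ and put $\varpi_m=\zeta_{p^m}-1$. Set
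$$\bar\Lambda=\mathbb F_p[X]/X^k,\qquad W=\bar T\otimes\bar\Lambda^\iota,\qquad W'=\mathrm{Hom}_{\bar\Lambda}(W,\bar\Lambda(1)).$$
Modulo $\mathfrak m$, all the $\Phi_\eta$ have the same reduction $\bar\Phi\in M_n(\bar\Lambda)$.

**5.2.1.** Let $S_0$ be the set of places above $2p$, and let $e_1,\dots,e_n$ be the standard basis of $\bar\Lambda^n$. Choose cocycles $b_j$ of $G_{F,S_0}$ with values in $W$ and localizations $u_1\bar\Phi e_j+u_2e_j$.

By Lemma 5.1.4 and Poitou–Tate duality, $H^1(G_{F,S_0},W')$ is free over $\bar\Lambda$. It has a basis of cocycles $b'_i$ with localizations $u_1^*e_i-u_2^*\,{}^t\bar\Phi e_i$, where $u_1^*,u_2^*$ is the dual local basis. Let $\epsilon_v$ be the diagonal matrix unit attached to $v\mid p$. Then
$$\mathrm{inv}_v(b_j\cup b'_i)=[\epsilon_v,\bar\Phi]_{ij}.\tag{5.1}$$

Let $\lambda:G_F\to\mathbb Z/p^m$ satisfy $\zeta_{p^m}^\lambda\in\mathcal X$, and let $\bar\lambda$ be its reduction modulo $p$. Since $H^2$ vanishes, there are $1$-cochains $w_j$ with
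$$dw_j=-\bar\lambda\cup b_j,$$
unramified outside $S_0$ and the ramification of $\lambda$. They restrict to cocycles above $p$.

We normalize $w_j$ so that these local classes have zero $u_2$-component. By Lemma 5.1.4 this determines $w_j$ up to a coboundary. Write the local classes as $u_1\delta(\lambda)e_j$, with $\delta(\lambda)\in M_n(\bar\Lambda)$.

**Lemma 5.2.2.** *For every $\eta\in\mathcal X$,*
$$\Phi_{\eta\zeta_{p^m}^\lambda}\equiv\Phi_\eta+\varpi_m\delta(\lambda)\pmod{\varpi_m\mathfrak m}.$$

*Proof.* Take cocycles $a$ and $a'$ for the two twists, both with $u_2$-component $e_j$. Modulo $\varpi_m$ the twists agree, and by Lemma 5.1.4 the two cocycles are cohomologous. We may therefore assume that $a'=a+\varpi_mw$ and $a\equiv b_j\pmod{\mathfrak m}$.

Let $d$ be the differential for the twist by $\eta$. The cocycle condition for $a'$ reads
$$(\zeta_{p^m}^{\lambda(g)}-1)\,g\,a'(g')+\varpi_m\,dw(g,g')=0.$$
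Dividing by $\varpi_m$ gives $dw\equiv-\bar\lambda\cup b_j\pmod{\mathfrak m}$. Above $p$, the class of $w$ is $u_1\varpi_m^{-1}(\Phi_{\eta\zeta_{p^m}^\lambda}-\Phi_\eta)e_j$. So $w$ reduces to $w_j$ up to a coboundary, and the congruence follows. ∎

**Lemma 5.2.3.** *Let $G'$ be the absolute Galois group of $F(\bar T,\mu_{p^\infty})$. Then the homomorphism $(b,b')=((b_j),(b'_i)):G'\to W^n\times W'^n$ is surjective.*

*Proof.* We have $G_F/G'=\Delta\times\mathbb Z_p$, with $\Delta$ of order prime to $p$. The group $\Delta$ acts through $\bar T$ and $\bar T^*(1)$, and $\mathbb Z_p$ acts through $\bar\Lambda$. The image of $(b,b')$ is stable under both.

By (F2), the image therefore has the form $(\bar T\otimes M)\times(\bar T^*(1)\otimes M')$ for $\bar\Lambda$-submodules $M,M'$ of $\bar\Lambda^n$. If $M$ were proper, some non-trivial $\bar\Lambda$-combination of the $b_j$ would vanish on $G'$, because $\bar\Lambda$ is self-injective. But $H^1(G_F/G',W)=0$, since $W^\Delta=0$, and the classes of the $b_j$ are independent. So $M=\bar\Lambda^n$. The same argument applies to $M'$. ∎

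**Proposition 5.2.4.** *For each $m\ge1$, the matrices $\delta(\lambda)$ and $[\epsilon_v,\bar\Phi]$ together span $M_n(\bar\Lambda)$ over $\mathbb F_p$.*

*Proof.* Let $\tau\ne0$ be an $\mathbb F_p$-linear form killing all the $[\epsilon_v,\bar\Phi]$. We find $\lambda$ with $\tau(\delta(\lambda))\neq0$. All cup products below use the non-zero equivariant pairing
$$W^n\times W'^n\to\mu_p,\qquad\langle x,y\rangle=\tau\big((y_i(x_j))_{i,j}\big).$$

*Step 1: a primitive of $b\cup b'$.* The class $b\cup b'\in H^2(F,\mu_p)$ is locally trivial everywhere. Above $p$ this is (5.1), above $2$ it follows from silence, and elsewhere the class is unramified. Hence $b\cup b'=dc$ for a continuous cochain $c$.

Choose a finite Galois extension $F_1/F$ through which $W,\mu_p,b,b'$ and $c$ factor. Let $S_1\supset S_0$ be finite and contain its ramified places. For $g\in\sigma G'$, put
$$\mathfrak s(g)=c(g)-\big\langle(g-1)^{-1}b(g),\,b'(g)\big\rangle.$$

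*Step 2: choice of a Frobenius.* Let $\kappa=[g_1,g_2]$ with $g_1,g_2\in G'$. Then $b(\kappa)=b'(\kappa)=0$. The equation $dc=b\cup b'$ gives
$$c(\kappa)=\langle b(g_2),b'(g_1)\rangle-\langle b(g_1),b'(g_2)\rangle,\qquad\mathfrak s(\kappa\sigma)=\mathfrak s(\sigma)+c(\kappa).$$
By Lemma 5.2.3 we can arrange that $c(\kappa)\ne0$. So $\mathfrak s(g)\neq0$ for some $g\in\{\sigma,\kappa\sigma\}$.

Both elements act trivially on $F_{S_1,m}$; for $\kappa$ this is because that field is abelian over $F(\mu_{p^m})$. Choose $\mathfrak l\notin S_1$ with Frobenius $g$ in $F_1F_{S_1,m}$. It is silent by (F3). Let $\lambda$ be given by Lemma 5.1.2 for $S_1$ and $\mathfrak l$, and put $w=(w_j)$.

*Step 3: reciprocity.* The cochain
$$\Theta=w\cup b'-\bar\lambda\cup c$$
is a $2$-cocycle with values in $\mu_p$. We compute its local invariants.

- At $v\notin S_0\cup\{\mathfrak l\}$ the invariant is zero. Outside $S_1$ all the cochains are unramified. In $S_1$ we have $\bar\lambda=0$ locally, while $w$ and $b'$ are unramified.
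- At $v\mid2$ we have $\bar\lambda=0$ locally and $b'$ is a coboundary, so the invariant is zero.
- The invariants above $p$ add up to $\tau(\delta(\lambda))$, by the local descriptions of $w_j$ and $b'_i$.
- At $\mathfrak l$ we have $b=dx$ with $x=(g-1)^{-1}b(g)$. Then $w-\bar\lambda\cup x$ is a cocycle, hence a coboundary by silence. So $\Theta$ is cohomologous to $-\bar\lambda\cup(c-x\cup b')$. The second factor is an unramified cocycle with value $\mathfrak s(g)\ne0$ on Frobenius. Since $\bar\lambda$ is ramified, the invariant is non-zero.

The sum of all the invariants vanishes, so $\tau(\delta(\lambda))\neq0$. ∎

These first-order congruences suffice for Zariski density, because they are available for every $m$.

**Lemma 5.2.5.** *Let $\Omega\subset\mathbb Z_p[\mu_{p^\infty}]^d$ be non-empty. Suppose that for each $m\geq1$ there is a spanning set $Z_m$ of $\mathbb F_p^d$ with the following property: for all $x\in\Omega$ and $a\in Z_m$, some $x'\in\Omega$ satisfies $x'\equiv x+\varpi_ma\pmod{\varpi_m\mathfrak m}$. Then $\Omega$ is Zariski dense.*

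*Proof.* Let $P\neq0$ be a polynomial over $\overline{\mathbb Q}_p$. Divide $P(x+\varpi_mY)$ by a coefficient of largest absolute value, and let $P_{x,m}\in\overline{\mathbb F}_p[Y]$ be the reduction. If $P_{x,m}$ is constant, then $P(x)\ne0$.

Suppose that $P_{x,m}$ has degree $j>0$, with $m\geq2$. We claim that it has multiplicity less than $j$ at some point $a\in Z_m\cup\{0\}$. Otherwise it is homogeneous, and $P_{x,m}(a+Y)=P_{x,m}(Y)$ for all $a\in Z_m$. By homogeneity it is then invariant under translation by all multiples of these vectors. So it is constant, a contradiction.

Take the corresponding $x'$, with $x'=x$ if $a=0$. Up to a scalar, $P_{x',m}(Y)=P_{x,m}(a+Y)$, and this has a non-zero term of degree less than $j$. Since $|\varpi_{m-1}|<|\varpi_m|$, it follows that $\deg P_{x',m-1}<j$.

Starting from $m=\deg P+1$, we reach a constant polynomial after at most $\deg P$ steps. ∎

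**Corollary 5.2.6.** *Every non-empty Zariski open subset of $M_n(\overline{\mathbb Q}_p[X]/X^k)$ which is stable under conjugation by $GL_n(\overline{\mathbb Q}_p)$ contains some $\Phi_\eta$.*

*Proof.* Let $\Omega$ be the set of conjugates of the $\Phi_\eta$ by constant diagonal matrices congruent to $1$ modulo $\mathfrak m$. Twisting by $\zeta_{p^m}^\lambda$ moves any point of $\Omega$ in the direction $\delta(\lambda)$, by Lemma 5.2.2. Conjugating by $1+\varpi_m\epsilon_v$ moves it in the direction $[\epsilon_v,\bar\Phi]$. By Proposition 5.2.4 and Lemma 5.2.5, $\Omega$ is dense. ∎

### 5.3. Proof of Theorem 0.5 i)

**5.3.1. Local coordinates.** Take $h=2$. By (F1), the submodules $\mathbf D_\pm=\mathbf D_2(D_\pm)$ of $\mathbf D^\dagger_{\rm rig}(V_0)$ are saturated. The quotients $\mathbf D'_\pm$ have filtration jump $0$ and Frobenius eigenvalue $\mp1/p$. So their $H^0$ and $H^2$ vanish, and $\mathbf R\Gamma_{\rm Iw}(\mathbf D'_\pm)\simeq A[-1]$.

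We obtain linear forms
$$q_\pm:Au_1\oplus Au_2\to A$$
with kernel $H^1_{\rm Iw}(\mathbf D_\pm)$ and cokernel $H^2_{\rm Iw}(\mathbf D_\pm)$. The proof of Proposition 2.2.4 describes these modules.

The form $q_-$ is surjective, and its kernel specializes to $H^1_f(\mathbb Q_p,V_0)$. The cokernel of $q_+$ is $A/s$, so $q_+=sq$ with $q$ surjective. The kernel of $q$ specializes to the line spanned by $\kappa_0$. This line differs from $H^1_f(\mathbb Q_p,V_0)$, by (2.2) and the injectivity of $H^1(\mathbf D_+)\to H^1(\mathbb Q_p,V_0)$.

Put $a_i=q(u_i)$ and $c_i=q_-(u_i)$. Then $a_1$ and $c_2$ are units and $c_1\in sA$. Hence
$$\Phi\mapsto\Psi=(a_1\Phi+a_2)(c_1\Phi+c_2)^{-1}$$
is an automorphism of the variety $M_n(\overline{\mathbb Q}_p[s]/s^k)$, and it commutes with conjugation. Write $\Psi=\sum_j\Psi_js^j$.

**5.3.2. Choice of $V$.** Consider the following two conditions:

- there are vectors $x_1,\dots,x_e$ such that the $e(k+1)$ vectors $x_i,\ \Psi_jx_i$ $(0\le j<k)$ are linearly independent;
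- $\Psi_0$ and $\Psi_1$ generate the matrix algebra.

Each condition is open, non-empty and invariant under conjugation. By Corollary 5.2.6, both hold for some $\eta\in\mathcal X$. Let $E$ contain the values of $\eta$, and put
$$U=\mathrm{Ind}_F^{\mathbb Q}\eta,\qquad V=V_0\otimes U.$$
By Shapiro's lemma, $\Phi_\eta$ and $\Psi$ are endomorphisms of $A\otimes U$.

Any decomposition of $U$ into subrepresentations is respected by cohomology and localization, hence by $\Psi$. So $U$ is absolutely irreducible. The group $G_{\mathbb Q_p}$ acts trivially on $U$ and absolutely irreducibly on $V_0$. Hence every subrepresentation of $V$ has the form $V_0\otimes U'$, and $V$ is absolutely irreducible. It is induced from $\xi^2\eta$ over $F(i)$, and it is pure of weight $-2$.

By (F1), $V$ is crystalline with semisimple Frobenius and eigenvalues $\pm1/p$. This gives 2)–4). By Lemma 5.1.4, $\mathbf R\Gamma_f(V)$ is acyclic, which is 1).

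**5.3.3. Choice of $D$.** The $x_i$ may be taken in $U$. Let $U_1$ be their span. By the independence condition there is a projection $\mathrm{pr}_1:U\to U_1$ with
$$\mathrm{pr}_1(\Psi_jx_i)=\begin{cases}x_i&\text{if }j=k_i-1,\\0&\text{otherwise,}\end{cases}\qquad 0\le j<k.$$
Let $U_2$ be its kernel and $\mathrm{pr}_2=1-\mathrm{pr}_1$. Put
$$D=(D_+\otimes U_1)\oplus(D_-\otimes U_2).$$
By (F1), $D$ is admissible, and $\dim D^{\varphi=1/p}=e$.

The quotient $\mathbf D^\dagger_{\rm rig}(V)/\mathbf D_2(D)$ is $(\mathbf D'_+\otimes U_1)\oplus(\mathbf D'_-\otimes U_2)$. The local complexes at the primes of $S$ other than $p$ are acyclic. Parametrize the global classes of Lemma 5.1.4 by their image under $q_-$. Then $\mathbf R\Gamma_{\rm Iw}(V,D)$ is represented, in degrees $1,2$, by
$$A\otimes U\to(A\otimes U_1)\oplus(A\otimes U_2),\qquad x\mapsto(s\,\mathrm{pr}_1\Psi x,\ \mathrm{pr}_2x).$$
This is quasi-isomorphic to the endomorphism $s\,\mathrm{pr}_1\Psi$ of $A\otimes U_1$. Its matrix is congruent to $\mathrm{diag}(s^{k_1},\dots,s^{k_e})$ modulo $s^{k+1}$. Its elementary divisors are therefore $s^{k_1},\dots,s^{k_e}$, and $\operatorname{rank}\mathcal L_r=\#\{i:k_i=r\}$. ∎

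The construction in 5.3.3 also works with $U$ regarded as a $\mathbb Q_p$-vector space. So the same ranks occur for pure representations with coefficients in $\mathbb Q_p$, as in [B1].

### 5.4. Proof of Theorem 0.5 ii)

Let $\varepsilon$ be the character of a real quadratic field in which $p$ is inert. The Kummer class of the fundamental unit spans $H^1_f(\mathbb Q_p(\varepsilon)(1))$. It defines a non-split extension
$$0\to\mathbb Q_p(1)\to V\to\mathbb Q_p(\varepsilon)\to0.$$
This extension is crystalline at $p$ and stays exact on inertia invariants away from $p$. The Frobenius eigenvalues are $1/p$ and $-1$, so 2)–4) hold.

The groups $H^0$ and $H^1_f$ vanish for $\mathbb Q_p(1)$ and for $\mathbb Q_p(\varepsilon)$, hence for $V$. In the dual sequence
$$0\to\mathbb Q_p(\varepsilon)(1)\to V^*(1)\to\mathbb Q_p\to0,$$
the connecting map $\mathbb Q_p\to H^1_f(\mathbb Q_p(\varepsilon)(1))$ is bijective, and the global group $H^1_f$ of the trivial representation is zero. So $H^0$ and $H^1_f$ also vanish for $V^*(1)$. This proves 1).

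The line $D=\mathbf D_{\rm cris}(\mathbb Q_p(1))$ is admissible, with $e=1$ and $\mathbf D_1(D)=\mathbf D^\dagger_{\rm rig}(\mathbb Q_p(1))$. The local Iwasawa complexes away from $p$ are torsion. Hence $H^1_{\rm Iw}(V,D)\otimes K$ contains $H^1_{{\rm Iw},S}(\mathbb Z_p(1))\otimes_\Lambda K$. The latter is non-zero by the global Euler characteristic formula. Thus $L(z,s)\equiv0$. ∎
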